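\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Logarithmic forms and cover ideals]
{Logarithmic forms of graphic arrangements and cover ideals: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
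Abe and Murai showed that the logarithmic $1$-forms of a graphic arrangement are described by the cover ideal of the complementary graph.
We prove this theorem directly from the definitions, over any field, by observing that the isomorphism is the substitution $dx_u\mapsto x_1\cdots x_\ell/x_u$.
The generating set and the residue ideals on which the original proof was built then become corollaries.
We also give short proofs of their two general theorems on residue ideals.
\end{abstract}

\maketitle

\section{Introduction}

The module $\Omega^1(\A)$ of logarithmic $1$-forms is a basic algebraic invariant of a hyperplane arrangement $\A$, but it is rarely known explicitly when it is not free.
Graphic arrangements are an exception.
Using their theory of residue ideals, Abe and Murai \cite{AM1} identified this module with a quotient of a squarefree monomial ideal.
This brought its Hilbert series, local cohomology and projective dimension within reach of Stanley--Reisner theory.
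The purpose of this note is to prove their identification by a short computation.

We first fix notation.
Let $\K$ be any field, $V=\K^\ell$ and $S=\K[x_1,\dots,x_\ell]$, and denote by $\Omega_V^p$ the module of polynomial $p$-forms.
An {\bf arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ of $V$.
With $Q=Q(\A)=\prod_{H\in\A}\alpha_H$, its {\bf module of logarithmic $1$-forms} is
\[
\Omega^1(\A)=\{\omega\in Q^{-1}\Omega_V^1\mid Q\omega\wedge d\alpha_H\in\alpha_H\Omega_V^2\text{ for all }H\in\A\},
\]
and $\A$ is {\bf free} if this is a free $S$-module.

\subsection*{Graphic arrangements}
Let $G$ be a simple graph on $[\ell]=\{1,\dots,\ell\}$.
The {\bf graphic arrangement} $\A_G$ consists of the hyperplanes $H_{uv}=\ker(x_u-x_v)$ with $\{u,v\}\in E(G)$.
Put $R=\K[x_u-x_v\mid u,v\in[\ell]]$, and let $\Omega^1_R(\A_G)$ be the $R$-module of those forms in $\Omega^1(\A_G)$ whose coefficients lie in $Q^{-1}R$.
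One recovers $\Omega^1(\A_G)$ from it by extending scalars to $S$ (Lemma \ref{lem:scalars}).
The {\bf cover ideal} of a graph $\Gamma$ on $[\ell]$ is
\[
J(\Gamma)=\bigcap_{\{u,v\}\in E(\Gamma)}(x_u,x_v)\subset S.
\]
Here and below, an empty intersection of ideals is the unit ideal.
We write $G^c$ for the complement of $G$.
The main theorem is the following.

\begin{theorem}[{Abe--Murai \cite[Theorem 1.5]{AM1}}]
\label{thm:main}
For every graph $G$ on $[\ell]$, there is an isomorphism of $R$-modules
\[
\Omega^1_R(\A_G)\cong J(G^c)/(x_1\cdots x_\ell).
\]
\end{theorem}

We show that the isomorphism is given by
\[
\sum_{u=1}^\ell a_u\,dx_u\ \longmapsto\ x_1\cdots x_\ell\sum_{u=1}^\ell\frac{a_u}{x_u}.
\]
In particular, it raises degrees by $\ell-1$ when $\deg dx_u=0$.

For comparison, the proof in \cite{AM1} has four stages.
The residue ideals of $\A_G$ are computed from a general formula for their radicals and from freeness criteria.
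An induction on edges then produces generators of $\Omega^1(\A_G)$.
Next, the isomorphism is defined for the complete graph by matching two bases, obtained from Saito's criterion and from the Cohen--Macaulay property.
Two further inductions determine the image of $\Omega^1_R(\A_G)$.
Our proof needs none of these stages, and it uses no induction.
Its only tools are unique factorization in $S$ and $R$, and the fact that $(x_u,x_v)$ is a prime ideal.

The order of the results can therefore be reversed.
For $\varnothing\ne F\subset[\ell]$, let
\[
\gamma_F=\sum_{u\in F}\frac{dx_u}{\prod_{v\in F\setminus\{u\}}(x_v-x_u)}.
\]

\begin{cor}[{\cite[Theorems 1.4 and 1.6]{AM1}}]
\label{cor:graphic}
Let $G$ be a graph on $[\ell]$.
\begin{itemize}
\item[(1)] The forms $\gamma_F$, for the non-empty cliques $F$ of $G$, generate $\Omega^1(\A_G)$.
\item[(2)] If $\ell\ge2$, then $\pd_S\Omega^1(\A_G)\le\frac\ell2-1$.
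\end{itemize}
\end{cor}

\subsection*{Residue ideals}
Although Theorem \ref{thm:main} no longer depends on them, residue ideals are of independent interest.
Let $H\in\A$ and $\overline S=S/(\alpha_H)$.
We write $\A\setminus H$ for the deletion, $\A^H=\{H\cap L\mid L\in\A\setminus H\}$ for the restriction, and $L(\A^H)$ for the set of intersections of members of $\A^H$, including $H$ itself.
For $X\in L(\A^H)$, let $\A_X=\{L\in\A\mid X\subset L\}$, and let $P_X\subset\overline S$ be the ideal generated by the linear forms vanishing on $X$.
The {\bf residue ideal} $J_\A^H$ is the image of the residue map $\Omega^1(\A)\to\overline S$, which we recall in \S4.1.

The formula of \cite[Theorem 1.3]{AM1} for the residue ideals of $\A_G$ follows from Corollary \ref{cor:graphic}(1); see Corollary \ref{cor:residue}.
We also reprove the two theorems of \cite{AM1} that concern more general arrangements.

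\begin{theorem}[{\cite[Theorem 1.2]{AM1}}]
\label{thm:primary}
Let $\A$ be an arrangement, $H\in\A$, $J=J_\A^H$ and $\Xi=\{X\in L(\A^H)\mid J_{\A_X}^H\ne\overline S\}$. Then
\begin{itemize}
\item[(1)] $\sqrt J=\bigcap_{X\in\Xi}P_X$;
\item[(2)] $\Ass(\overline S/J)\subset\{P_X\mid X\in\Xi\}$;
\item[(3)] $J=\bigcap_{P_X\in\Ass(\overline S/J)}J_{\A_X}^H$, and this is a primary decomposition when $J$ has no embedded primes.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{AM1}}]
\label{thm:free}
Let $\A$ be a free arrangement, $H\in\A$ and $J=J_\A^H$. Then
\begin{itemize}
\item[(1)] $\A\setminus H$ is free $\Leftrightarrow$ $\pd_{\overline S}J=0$ $\Leftrightarrow$ $J=\overline S$;
\item[(2)] $\A^H$ is free $\Leftrightarrow$ $\pd_{\overline S}J\le1$.
\end{itemize}
\end{theorem}

For Theorem \ref{thm:primary} we keep the localization idea of \cite{AM1}, but we read off all three parts from one statement on colon ideals, without changing the ground field.
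For Theorem \ref{thm:free} we replace the free surjection theorems of \cite{Abe,AD} by a direct duality argument.
No result of \cite{AM1} is assumed anywhere in this note.

\subsection*{Related work}
The inverse of our isomorphism is built from the substitutions $x_v\mapsto x_v-x_u$.
These are implicit in \cite[\S7.3]{AM1}, where the $S$-action on $\Omega^1_R(\A_G)$ induced by Theorem \ref{thm:main} is recorded after the proof.
The same action appears in \cite{AM2}, where the dual module is identified with a face ring.
What we add is the contraction formula above, and the observation that the two explicit maps prove the theorem by themselves.
The forms $\gamma_F$ already occur in Chapoton's work on arrangements of rooted trees \cite{Ch}, and the cancellation of poles in Lemma \ref{lem:phi} extends the one carried out for $\gamma_F$ in \cite{Ch,AM1}.
For the related description of logarithmic vector fields as splines, see Schenck \cite{Sc} and DiPasquale \cite{Di}.

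The note is arranged as follows.
Theorem \ref{thm:main} is proved in \S2 and Corollary \ref{cor:graphic} in \S3.
Residue ideals are treated in \S4, and \S5 contains a remark on the origin of the maps and a question.

\section{Proof of Theorem \ref{thm:main}}

In this section, we write down a map in each direction and check that it has the correct target.

A rational function is {\bf regular along $H$} if it can be written with a denominator not divisible by $\alpha_H$.
We use the same term for a form all of whose coefficients have this property.
Since $Q$ is squarefree, a form $\omega\in Q^{-1}\Omega^1_V$ is logarithmic exactly when $\omega\wedge d\alpha_H$ is regular along $H$ for each $H\in\A$.
Now let $\A=\A_G$ and $\omega=\sum_w a_w\,dx_w\in Q^{-1}\Omega_V^1$. We have
\[
\omega\wedge(dx_u-dx_v)=(a_u+a_v)\,dx_v\wedge dx_u+\sum_{w\ne u,v}a_w\,dx_w\wedge(dx_u-dx_v).
\]
Hence $\omega\in\Omega^1(\A_G)$ if and only if, for every edge $\{u,v\}$ of $G$,
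\begin{equation}
\label{eq:log}
a_u+a_v\ \text{ and all }a_w\text{ with }w\ne u,v\ \text{ are regular along }H_{uv}.
\end{equation}

For $u\in[\ell]$, let $\pi_u:S\to R$ be the $\K$-algebra homomorphism with $\pi_u(x_v)=x_v-x_u$ for all $v$.
Thus, if we view $S=R[x_u]$ as a polynomial ring in one variable over $R$, then $\pi_u$ is the evaluation at $x_u=0$.
It is $R$-linear, its kernel is $(x_u)$, and $\pi_u\equiv\pi_v$ modulo $x_u-x_v$.
Put $m_u=\prod_{v\ne u}x_v$, so that
\[
\pi_u(m_u)=\prod_{v\ne u}(x_v-x_u)\qquad\text{and}\qquad\pi_u(m_w)=0\ \text{ for }w\ne u.
\]
We define $R$-linear maps $\Phi$, on polynomials, and $\Psi$, on rational $1$-forms, by
\[
\Phi(f)=\sum_{u=1}^\ell\frac{\pi_u(f)}{\pi_u(m_u)}\,dx_u,
\qquad
\Psi\Big(\sum_{u=1}^\ell a_u\,dx_u\Big)=\sum_{u=1}^\ell a_um_u.
\]

\begin{lemma}
\label{lem:phi}
If $f\in J(G^c)$, then $\Phi(f)\in\Omega^1_R(\A_G)$.
\end{lemma}

\begin{proof}
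Let $a_u=\pi_u(f)/\pi_u(m_u)$.
If $\{u,v\}$ is a non-edge of $G$, then $f\in(x_u,x_v)$, so $x_v-x_u$ divides $\pi_u(f)$ in $R$.
After cancelling these factors, the denominator of $a_u$ is the product of the $x_v-x_u$ over the neighbors $v$ of $u$.
Therefore $a_u\in Q^{-1}R$, and $a_w$ is regular along $H_{uv}$ whenever $w\ne u,v$.
For an edge $\{u,v\}$, put $m=\prod_{w\ne u,v}x_w$. Then
\[
a_u+a_v=\frac{\pi_u(f)\pi_v(m)-\pi_v(f)\pi_u(m)}{(x_v-x_u)\,\pi_u(m)\,\pi_v(m)}.
\]
Since $\pi_u\equiv\pi_v$ modulo $x_v-x_u$, this linear form divides the numerator.
It does not divide $\pi_u(m)\pi_v(m)$, so \eqref{eq:log} holds.
\end{proof}

\begin{lemma}
\label{lem:psi}
If $\omega\in\Omega^1_R(\A_G)$, then $\Psi(\omega)\in J(G^c)$ and $\Phi(\Psi(\omega))=\omega$.
\end{lemma}

\begin{proof}
Let $\omega=\sum_wa_w\,dx_w$ and $f=\Psi(\omega)\in Q^{-1}S$.
For an edge $\{u,v\}$, write
\[
f=(a_u+a_v)m_u+a_v(m_v-m_u)+\sum_{w\ne u,v}a_wm_w.
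\]
The middle term is regular along $H_{uv}$ because $x_u-x_v$ divides $m_v-m_u$, and the other terms are regular by \eqref{eq:log}.
Thus every factor of $Q$ cancels, and $f\in S$.

Now consider the identity
\begin{equation}
\label{eq:Qf}
Qf=\sum_{w=1}^\ell(Qa_w)\,m_w,\qquad\text{where }Q,\ Qa_w\in R.
\end{equation}
For a non-edge $\{u,v\}$, the prime ideal $(x_u,x_v)$ contains every $m_w$ and contains no linear factor of $Q$.
So it contains $f$, which proves $f\in J(G^c)$.
Applying $\pi_u$ to \eqref{eq:Qf} gives $\pi_u(f)=a_u\pi_u(m_u)$ for every $u$, that is, $\Phi(f)=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the two lemmas, $\Phi:J(G^c)\to\Omega^1_R(\A_G)$ is a surjection with section $\Psi$.
Its kernel is $\bigcap_u\ker\pi_u=(x_1\cdots x_\ell)$.
\end{proof}

\begin{example}
For the path $G$ with edges $\{1,2\}$ and $\{2,3\}$, we have $J(G^c)=(x_1,x_3)$, and
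\[
\Phi(x_3)=\frac{dx_1-dx_2}{x_2-x_1},\qquad
\Psi\Big(\frac{dx_1-dx_2}{x_2-x_1}\Big)=\frac{x_2x_3-x_1x_3}{x_2-x_1}=x_3.
\]
\end{example}

\section{Applications to graphic arrangements}

In this section, we prove Corollary \ref{cor:graphic}.
The following standard fact lets us pass from $R$ to $S$. It will be used again in \S4.

\begin{lemma}
\label{lem:scalars}
Let $T\subset S$ be a subalgebra generated by linear forms and containing $\alpha_H$ for all $H\in\A$.
Let $\Omega^1_T(\A)$ be the graded $T$-module of logarithmic $1$-forms with coefficients in $Q^{-1}T$.
Then $\Omega^1(\A)=\Omega^1_T(\A)\otimes_TS$.
\end{lemma}

\begin{proof}
Write $S$ as a polynomial ring $T[z_1,\dots,z_k]$.
Each $\omega\in Q^{-1}\Omega_V^1$ has a unique expansion $\sum_bz^b\omega_b$ in which the $\omega_b$ have coefficients in $Q^{-1}T$.
As $\alpha_H\in T$, it divides $Q\omega\wedge d\alpha_H$ if and only if it divides every $Q\omega_b\wedge d\alpha_H$.
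\end{proof}

\subsection{Generators}
For $F\subset[\ell]$, put $m_F=\prod_{v\notin F}x_v$.
A monomial lies in $J(G^c)$ exactly when the variables missing from it form a clique of $G$.
So $J(G^c)$ is generated, as an ideal, by the $m_F$ with $F$ a clique.

\begin{proof}[Proof of Corollary \ref{cor:graphic}(1)]
Let $N\subset J(G^c)$ be the sum of the ideal $(x_1\cdots x_\ell)$ and the $R$-span of the $m_F$ for the non-empty cliques $F$.
For such an $F$, any $u\in F$ and any $w\in[\ell]$, we have
\[
x_wm_F=(x_w-x_u)m_F+m_{F\setminus\{u\}}\in N.
\]
Hence $N$ is an ideal of $S$, and so $N=J(G^c)$.
By the definition of $\Phi$ we have $\Phi(m_F)=\gamma_F$.
These forms therefore generate $\Omega^1_R(\A_G)$ over $R$, and by Lemma \ref{lem:scalars} they generate $\Omega^1(\A_G)$ over $S$.
\end{proof}

The equality $\Phi(m_F)=\gamma_F$ also shows that our isomorphism is the one constructed in \cite{AM1}.

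\subsection{Projective dimension}
Let $\nu(\Gamma)$ be the largest number of pairwise disjoint edges of a graph $\Gamma$.
The next lemma is Alexander dual to a regularity bound of H\`a and Van Tuyl \cite{HV}. We give a direct argument.

\begin{lemma}
\label{lem:matching}
For every graph $\Gamma$ on $[\ell]$, one has $\pd_SJ(\Gamma)\le\nu(\Gamma)$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. If there are none, then $J(\Gamma)=S$.
Otherwise choose an edge $\{u,v\}$, and write $\Gamma-u$ for $\Gamma$ with the edges at $u$ removed.
The monomial ideal $J(\Gamma)\subset(x_u,x_v)$ is the sum of $J(\Gamma)\cap(x_u)=x_uJ(\Gamma-u)$ and $J(\Gamma)\cap(x_v)=x_vJ(\Gamma-v)$.
This gives an exact sequence
\[
0\to x_ux_vJ(\Gamma-u-v)\to x_uJ(\Gamma-u)\oplus x_vJ(\Gamma-v)\to J(\Gamma)\to0.
\]
By induction, the middle term has projective dimension at most $\nu(\Gamma)$, and the left term at most $\nu(\Gamma-u-v)\le\nu(\Gamma)-1$.
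\end{proof}

We recall two facts on a finitely generated graded module $M\ne0$ over a polynomial ring in $n$ variables.
First, $\pd M=n-\depth M$ (the Auslander--Buchsbaum formula).
Second, the depth of $M$ does not change if $M$ is viewed over a graded polynomial subring over which it is still finitely generated.
See \cite[Theorem 1.3.3 and Exercise 1.2.26]{BH}.

\begin{proof}[Proof of Corollary \ref{cor:graphic}(2)]
Let $M=J(G^c)/(x_1\cdots x_\ell)$, which is finitely generated over $R$ by \S3.1.
As in \cite[\S7.5]{AM1}, the two facts give $\pd_RM=\pd_SM-1$.
The ideal $(x_1\cdots x_\ell)$ is a free $S$-module, so Theorem \ref{thm:main} and Lemmas \ref{lem:scalars} and \ref{lem:matching} yield
\[
\pd_S\Omega^1(\A_G)=\pd_SM-1\le\max\{\nu(G^c),1\}-1\le\tfrac\ell2-1.\qedhere
\]
\end{proof}

\section{Residue ideals}

In this section, $\A$ is an arbitrary arrangement and $H\in\A$. A bar denotes reduction modulo $\alpha_H$.

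\subsection{The residue map}
We review the construction from \cite{Abe,AM1}.
Let $\omega\in\Omega^1(\A)$.
For each $L\in\A$, the defining condition says that $Q\omega\equiv g_L\,d\alpha_L$ modulo $\alpha_L$ for some $g_L\in S$, which is unique modulo $\alpha_L$.
If $L\ne H$, then $g_H\,d\alpha_H\equiv g_L\,d\alpha_L$ modulo $(\alpha_H,\alpha_L)$.
Since $d\alpha_H$ and $d\alpha_L$ are linearly independent, $\overline{\alpha_L}$ divides $\overline{g_H}$.
Thus
\[
\res(\omega)=\overline{g_H}/Q(\A^H)
\]
lies in $\overline S$. The image of this map is $J=J_\A^H$.
We have $\res(\omega)=0$ exactly when $\omega$ is regular along $H$, so there is an exact sequence
\begin{equation}
\label{eq:res}
0\longrightarrow\Omega^1(\A\setminus H)\longrightarrow\Omega^1(\A)\longrightarrow J\longrightarrow0.
\end{equation}

It is useful to separate the part of $\res$ that depends on $\A$.
Reducing the coefficients of $\alpha_H\omega$ modulo $\alpha_H$ gives $r(\omega)\,d\alpha_H$, where $r(\omega)$ is a rational function on $H$ that does not depend on $\A$.
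Up to a non-zero constant,
\begin{equation}
\label{eq:B}
\res(\omega)=B_\A\,r(\omega),\qquad B_\A=\prod_{Y\in\A^H}\alpha_Y^{\mu(Y)-1},
\end{equation}
where $\mu(Y)$ is the number of $L\in\A\setminus H$ with $L\cap H=Y$.
Taking $\omega=d\alpha_H/\alpha_H$ shows that $J\ne0$.

\begin{cor}[{\cite[Theorem 1.3]{AM1}}]
\label{cor:residue}
Let $H=H_{ij}\in\A_G$, let $W$ be the set of common neighbors of $i$ and $j$, and put $y_w=\overline{x_w-x_i}$ for $w\in W$. Then
\[
J_{\A_G}^H=\bigcap_{\{u,v\}\subset W,\ \{u,v\}\in E(G^c)}(y_u,y_v).
\]
\end{cor}

\begin{proof}
Here $B_{\A_G}=\prod_{w\in W}y_w$.
For a non-empty clique $F$ we have $r(\gamma_F)=0$ unless $F=C\cup\{i,j\}$ with $C\subset W$ a possibly empty clique, and then $r(\gamma_F)=\pm1/\prod_{w\in C}y_w$.
By Corollary \ref{cor:graphic}(1), the products $\prod_{w\in W\setminus C}y_w$ generate $J_{\A_G}^H$.
The $y_w$ are independent linear forms, so these products generate the right-hand side, as in \S3.1.
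\end{proof}

\subsection{Primary decompositions}
For a prime ideal $P\subset\overline S$, let $X(P)\in L(\A^H)$ be the intersection of all $L\in\A$ with $\overline{\alpha_L}\in P$.
These linear forms generate $P_{X(P)}$, so $P_{X(P)}\subset P$.
Also, $X(P_Y)=Y$ for all $Y\in L(\A^H)$.
We write $J:f=\{s\in\overline S\mid sf\in J\}$.

\begin{lemma}
\label{lem:colon}
Let $P\subset\overline S$ be a prime ideal, $X=X(P)$ and $f\in\overline S$. Then
\[
J:f\subset P\quad\Longleftrightarrow\quad f\notin J_{\A_X}^H.
\]
\end{lemma}

\begin{proof}
Let $q=Q(\A)/Q(\A_X)$ and $b=B_\A/B_{\A_X}$.
Both $\overline q$ and $b$ are products of forms $\overline{\alpha_L}$ with $X\not\subset L$, up to constants, so neither lies in $P$.
The definition of logarithmic forms gives $q\,\Omega^1(\A)\subset\Omega^1(\A_X)\subset\Omega^1(\A)$.
Applying $B_\A r$ and using \eqref{eq:B}, we obtain
\[
\overline q\,J\subset b\,J_{\A_X}^H\subset J.
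\]
If $f\in J_{\A_X}^H$, then $b\in J:f$, so $J:f\not\subset P$.
Conversely, suppose that $sf\in J$ with $s\notin P$.
Then $tf\in J_{\A_X}^H$ for $t=\overline qs\notin P_X$, and it remains to show that $t$ is a non-zero divisor on $\overline S/J_{\A_X}^H$.

Let $T\subset S$ be the subalgebra generated by the linear forms vanishing on $X$, and write $\overline S=\overline T[z_1,\dots,z_k]$ with $k=\dim X$.
By Lemma \ref{lem:scalars}, $J_{\A_X}^H$ is generated by the homogeneous ideal $I=\res(\Omega_T^1(\A_X))$ of $\overline T$. Hence
\[
\overline S/J_{\A_X}^H=\bigoplus_{d\ge0}(\overline T/I)_d\otimes_\K\K[z_1,\dots,z_k].
\]
In the grading by $d$, the degree zero part of $t$ is a non-zero element of $\K[z_1,\dots,z_k]$, and it acts injectively on each summand.
Looking at components of lowest degree, we see that $t$ acts injectively too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primary}]
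(1) For $f=1$, Lemma \ref{lem:colon} says that $J\subset P$ if and only if $X(P)\in\Xi$.
So each $P_X$ with $X\in\Xi$ contains $J$, and each prime containing $J$ contains such a $P_X$.

(2) Let $P=J:f$ be an associated prime and $X=X(P)$. Then $X\in\Xi$, since $J\subset P$.
As $X(P_X)=X(P)$, the lemma gives $P=J:f\subset P_X\subset P$.

(3) An element $f$ lies outside $J$ if and only if $J:f$ is contained in an associated prime of $\overline S/J$.
By (2) and the lemma, this means that $f\notin J_{\A_X}^H$ for some $P_X\in\Ass(\overline S/J)$.
Finally, the lemma shows that $J_{\A_X}^H=J\overline S_{P_X}\cap\overline S$, and this ideal is $P_X$-primary when $P_X$ is minimal over $J$.
\end{proof}

\subsection{Free arrangements}
Let $D(\A)$ be the module of $\K$-derivations $\theta$ of $S$ with $\theta(\alpha_L)\in(\alpha_L)$ for all $L\in\A$.
We use two textbook facts.
The natural pairing makes $D(\A)$ and $\Omega^1(\A)$ the $S$-duals of each other \cite[Theorem 4.75]{OT}.
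If a finitely generated $\overline S$-module $C$ vanishes at all primes of height at most one, then $\Hom_{\overline S}(C,\overline S)=\Ext^1_{\overline S}(C,\overline S)=0$ \cite[\S1.2 and \S2.1]{BH}.

If a prime $P\subset\overline S$ has height at most one, then so does $P_{X(P)}$.
In suitable coordinates with $x_1=\alpha_H$, we therefore have
\begin{equation}
\label{eq:cases}
X(P)=H\qquad\text{or}\qquad X(P)=\{x_1=x_2=0\}\in\A^H.
\end{equation}

\begin{prop}
\label{prop:syzygy}
If $\A$ is free, then there is an exact sequence
\[
0\longrightarrow\Omega^1(\A^H)\longrightarrow\overline S^{\,\ell}\longrightarrow J\longrightarrow0.
\]
\end{prop}

\begin{proof}
Let $x_1=\alpha_H$, $Q=x_1Q'$, $\partial_k=\partial/\partial x_k$ and $D=D(\A)$.
Since $D$ is free of rank $\ell$, we have $\Hom_S(D,\overline S)\cong\overline S^{\,\ell}$, and every element of this module lifts to $\Hom_S(D,S)=\Omega^1(\A)$.
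Hence
\[
\varepsilon:\Hom_S(D,\overline S)\longrightarrow J,\qquad\varphi\longmapsto\varphi(Q\partial_1)/Q(\A^H)
\]
is well defined and surjective, by the definition of $\res$.

Let $\overline D$ be the image of the restriction map $D\to D(\A^H)$.
The kernel of this map contains $Q\partial_1$, and each of its elements has the form $\theta=x_1\sum_kh_k\partial_k$ with $h_k\in S$.
We have
\[
Q'\theta=h_1Q\partial_1+x_1\sum_{k\ge2}h_kQ'\partial_k,
\]
and $Q'\partial_k\in D$ for $k\ge2$.
So $\overline{Q'}\varphi(\theta)=\overline{h_1}\varphi(Q\partial_1)$.
It follows that $\varepsilon(\varphi)=0$ if and only if $\varphi$ factors through $\overline D$, that is, $\ker\varepsilon=\Hom_{\overline S}(\overline D,\overline S)$.

To identify this with $\Omega^1(\A^H)$, it suffices by the two facts above to show that $\overline D_P=D(\A^H)_P$ for every prime $P$ of height at most one.
Let $X=X(P)$ be as in \eqref{eq:cases} and $q=Q/Q(\A_X)$.
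If $\partial_k$ is tangent to $X$, then $q\partial_k\in D$, so $\partial_k\in\overline D_P$.
This settles the case $X=H$.
In the other case, $\overline D_P$ contains $\partial_3,\dots,\partial_\ell$ and the Euler derivation, hence also $x_2\partial_2$.
Since $X\in\A^H$, the span of these derivations contains $D(\A^H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Finitely generated graded projective modules are free, so (2) follows from Proposition \ref{prop:syzygy}.

We prove (1). By \eqref{eq:res}, $\A\setminus H$ is free if and only if $\pd_SJ\le1$.
By the Auslander--Buchsbaum formula this means $\pd_{\overline S}J=0$, that is, $J$ is principal.
A non-zero proper principal ideal lies in a prime of height one, so it is enough to show that $J$ lies in no such prime $P$.
In the two cases of \eqref{eq:cases}, the forms
\[
\frac{dx_1}{x_1}\qquad\text{and}\qquad\frac{x_2\,dx_1-x_1\,dx_2}{Q(\A_{X(P)})}
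\]
respectively belong to $\Omega^1(\A_{X(P)})$.
For the second form this is because $(x_2\,dx_1-x_1\,dx_2)\wedge d\alpha=\alpha\,dx_1\wedge dx_2$ for $\alpha\in\K x_1+\K x_2$.
In each case the residue is a non-zero constant.
So $1\in J_{\A_{X(P)}}^H$, and Lemma \ref{lem:colon} gives $J\not\subset P$.
\end{proof}

\section{Concluding remarks}

The maps of \S2 have a classical meaning.

\begin{rem}
View $S$ as $R[t]$ with $t=x_1$.
Then $x_1\cdots x_\ell$ is a monic polynomial in $t$ with the distinct roots $x_1-x_u\in R$, and the $\pi_u$ are the evaluations at these roots.
Thus $\Psi(\Phi(f))$ is the Lagrange interpolation polynomial of $f$.
The same fractions $\pi_u(f)/\pi_u(m_u)$ occur in the localization formula \cite{AB} for the equivariant cohomology of projective space.
\end{rem}

Abe and Murai ask in \cite[\S8]{AM1} for generators of $\Omega^1(\A)$ in types $B$ and $D$.
Since $\Psi$ is contraction with the gradient of the symmetric polynomial $x_1\cdots x_\ell$, one can make their question more specific.

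\begin{question}
Does contraction with the gradient of a suitable invariant lead to a combinatorial description of $\Omega^1(\A)$ for subarrangements $\A$ of the Weyl arrangements of types $B$ and $D$?
\end{question}

\end{document}
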